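\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\polylog}{\operatorname{polylog}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
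\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Matching Correlated Wigner Matrices: The Sharp Threshold of GRAMPA
and Constant Noise in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact recovery of the vertex correspondence between two Wigner
matrices with general entries, correlation $1-\sigma^2$, and sparsity parameter
(average degree) $d$. Fan, Mao, Wu and Xu proved that the spectral algorithm
GRAMPA succeeds if $\sigma\le(\log n)^{-4-\epsilon}$ and
$d\ge(\log n)^{48+\epsilon}$. We show that $\sigma\le c/\sqrt{\log n}$ and
$d\gg(\log n)^2$ suffice. At this noise level GRAMPA has a sharp threshold, which
we compute and which does not depend on the entry distribution. The proof shows
that GRAMPA compares signed counts of paths, and couples these counts with Gaussian
vectors. Replacing paths by small trees gives an algorithm that runs in time
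$n^2\polylog(n)$ and succeeds at every constant correlation above Otter's threshold,
for all correlated Wigner matrices with $\polylog(n)\le d\le n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ and $B$ be the weighted adjacency matrices of two graphs on $n$ vertices.
Graph matching asks for the relabeling under which they agree best, that is, for a
maximizer of $\ip{A}{\Pi B\Pi^\top}$ over the set $\mathfrak S_n$ of permutation
matrices. This quadratic assignment problem is intractable in the worst case. For
random instances, Fan, Mao, Wu and Xu \cite{FMWX1,FMWX2} introduced the spectral
method GRAMPA. From the decompositions $A=\sum_i\lambda_iu_iu_i^\top$ and
$B=\sum_j\mu_jv_jv_j^\top$ and a bandwidth $\eta>0$, it computes
\begin{equation}\label{eq:X}
X=\sum_{i,j}\frac{\eta}{(\lambda_i-\mu_j)^2+\eta^2}\,
u_iu_i^\top\one\one^\top v_jv_j^\top,
\qquad \widehat\Pi\in\operatorname*{argmax}_{\Pi\in\mathfrak S_n}\ip{X}{\Pi}.
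\end{equation}
Up to scaling, $X$ also minimizes $\|AX-XB\|_F^2+\eta^2\|X\|_F^2$ subject to
$\one^\top X\one=n$, so results on GRAMPA are results on this convex relaxation.

\begin{definition}[Correlated Wigner model]\label{def:model}
Let $\pi_*$ be a permutation of $[n]$ with matrix $\Pi_*$, let $\sigma\in[0,1]$, and
let $d\le n$. The matrices $A,B$ are real and symmetric, and the pairs
$(a_{ij},b_{\pi_*(i)\pi_*(j)})$, $i\le j$, are independent. All entries are centered,
the off-diagonal ones have variance $1/n$, and for a constant $C_0$,
\begin{gather}
\E|a_{ij}|^k,\ \E|b_{ij}|^k\le\frac{C_0^k}{nd^{(k-2)/2}}
\qquad\text{for all $i,j$ and } 2\le k\le(\log n)^2,\label{eq:moment}\\
\rho_{ij}\triangleq n\,\E[a_{ij}b_{\pi_*(i)\pi_*(j)}]\ \ge\ \rho\triangleq1-\sigma^2
\qquad\text{for all } i\ne j.\notag
\end{gather}
The model is \emph{homogeneous} if $\rho_{ij}=\rho$ for all $i\neq j$.
\end{definition}

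This is the model of \cite{FMWX2}, except that we use fewer moments and make no
assumption on $\|A-\Pi_*B\Pi_*^\top\|$. Two $\mathsf G(n,p)$ graphs with edge
correlation $1-\sigma^2$, centered and rescaled, form a homogeneous instance with
$d=np(1-p)$. Entries with sub-Gaussian norm $O(n^{-1/2})$ satisfy \eqref{eq:moment}
with $d=n/\polylog(n)$.

The main theorem of \cite{FMWX2} gives $\widehat\Pi=\Pi_*$ when
$\sigma\le(\log n)^{-4-\epsilon}$ and $d\ge(\log n)^{48+\epsilon}$, and when
$\sigma\le c(\log n)^{-2}$ for sub-Gaussian entries. For Gaussian entries,
\cite{FMWX1} allows $\sigma\le c/\log n$. We know of no later improvement of these
guarantees and of no converse. We prove the following, where $\alpha\approx0.338$ is
Otter's constant \cite{Otter}.

\begin{theorem*}[Informal statement]
Consider the correlated Wigner model.
\begin{enumerate}
\item If $d\gg(\log n)^2$ and $\sigma\le c/\sqrt{\log n}$, then GRAMPA with
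$\eta=c/\log n$ recovers $\pi_*$.
\item In the homogeneous model with $d\gg(\log n)^2$, GRAMPA with
$\eta=\gamma\sigma^2$ has a sharp threshold at $\sigma^2\log n=s_*(\gamma)$, for an
explicit universal function $s_*<\pi^2/48$. Above $\pi^2/48$ it fails for every
$\eta\in[1/\polylog(n),1]$, provided $d\ge\polylog(n)$.
\item If $1-\sigma^2\ge\rho_0$ for a constant $\rho_0>\sqrt\alpha$ and
$d\ge\polylog(n)$, then a tree-counting variant recovers $\pi_*$ in time
$n^2\polylog(n)$. For instance, $\sigma\le1/2$ and $d\ge(\log n)^{48}$ suffice.
\end{enumerate}
\end{theorem*}

Several algorithms found after \cite{FMWX2} tolerate constant noise for particular
entry distributions. For sparse \ER{} graphs, Mao, Rudelson and Tikhomirov \cite{MRT}
allow a small constant $\sigma$ in time $n^{2+o(1)}$. Mao, Wu, Xu and Yu \cite{MWXY1}
reach every $\rho>\sqrt\alpha$ on sparse and dense \ER{} graphs, in time $n^{C(\rho)}$
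with $C(\rho)\to\infty$ as $\rho\downarrow\sqrt\alpha$. Ding and Li \cite{DL1,DL2}
reach every constant $\rho>0$ for Gaussian matrices and for \ER{} graphs of degree
$n^{\Omega(1)}$, again with an exponent that depends on $\rho$. Most recently, Cheng,
Wang and Ying \cite{CWY} obtained time $n^{2+o(1)}$ for every $\rho>\sqrt\alpha$, on
\ER{} graphs of at most polylogarithmic degree. Part 3 gives near-quadratic time at all
larger degrees, and for every entry distribution in Definition~\ref{def:model}. To our
knowledge this is new even for Gaussian matrices and for $\mathsf G(n,1/2)$. We do not go
below $\sqrt\alpha$. There, low-degree bounds \cite{DDL} suggest that no polynomial-time
algorithm exists when $d=n^{o(1)}$.

Like \cite{FMWX2}, we begin with resolvents and Schur complements. That paper then treats
$B$ as a perturbation of $A$ in operator norm, which forces $\sigma\lesssim\eta$. We
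instead expand both resolvents in self-avoiding paths, using the known link between
Chebyshev polynomials and non-backtracking walks (see e.g.\ \cite{FS}). Paths of length
$k$ have correlation $\rho^k$, and GRAMPA uses lengths up to about $1/\eta$. The right
condition is therefore $\sigma^2\lesssim\eta$, in line with the eigenvector overlap
heuristic of \cite{FMWX1}. Our main technical result, Theorem~\ref{thm:gauss}, couples
submatrices of $X$ with a Gaussian bilinear model, accurately enough to preserve events of
polynomially small probability. What remains is a problem of Gaussian database alignment
\cite{DCK} with a mismatched score.

\paragraph{Organization}
Section~\ref{sec:main} states the results on GRAMPA. Section~\ref{sec:res} writes $X$ as a
matrix of inner products, and Section~\ref{sec:tools} collects probabilistic tools and
states the Gaussian approximation. Section~\ref{sec:proof} deduces the results on GRAMPA.
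Section~\ref{sec:tree} presents and analyzes the tree-counting variant. The Gaussian
approximation is proved in Section~\ref{sec:gauss}.

\paragraph{Notation}
All parameters not called fixed may depend on $n$, and $n$ is large. We write $\|\cdot\|$
for Hilbert space and operator norms, $\|\cdot\|_F$ for the Hilbert--Schmidt norm, and
$\|Y\|_{L^p}=(\E\|Y\|^p)^{1/p}$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$,
and $x\ll y$ if $x/y\to0$. A bound holds \emph{w.h.p.} if, for each fixed $D$, it holds
with probability at least $1-n^{-D}$, with constants that may depend on $D$. For vectors
$u_1,\dots,u_n$ in a real Hilbert space, $\Sigma(u)=n^{-1}\sum_ju_j\otimes u_j$.

\section{Exact recovery thresholds for GRAMPA}\label{sec:main}

Throughout the analysis of GRAMPA, we fix $a>0$ and assume
\begin{equation}\label{eq:standing}
(\log n)^{-a}\le\eta\le1,\qquad d\gg L^2,\qquad\text{where }L\triangleq\max(1/\eta,\log n).
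\end{equation}
Put $\delta\triangleq(L^2/\min(d,L^{20}))^{1/8}$, so that $\delta\to0$.

\begin{theorem}\label{thm:entry}
In the correlated Wigner model under \eqref{eq:standing}, there is a constant $C$ such
that with probability at least $1-n^{-10}$,
\[
\max_{j\ne\pi_*(i)}|X_{ij}|\le C\big(\sqrt{L\log n}+\delta L\big),\qquad
\max_i\Big|X_{i\pi_*(i)}-\frac1\eta\Big|
\le C\Big(\frac{\sigma^2}{\eta^2}+\sqrt{L\log n}+\delta L\Big).
\]
\end{theorem}

The hypotheses of \cite[Theorem 2.1]{FMWX2} imply $d\ge L^7$, hence $\delta L\le\sqrt L$.
Theorem~\ref{thm:entry} thus contains that result.

\begin{corollary}[Universal exact recovery]
There is a constant $c>0$ such that if \eqref{eq:standing} holds, $\eta\le c/\log n$ and
$\sigma^2\le c\eta$, then with probability at least $1-n^{-10}$ we have
$\min_iX_{i\pi_*(i)}>\max_{j\ne\pi_*(i)}X_{ij}$, and so $\widehat\Pi=\Pi_*$. In
particular, for \ER{} graphs it suffices that $np(1-p)\gg(\log n)^2$,
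$\sigma\le c/\sqrt{\log n}$ and $\eta=c/\log n$.
\end{corollary}
\begin{proof}
Here $L=1/\eta$, and both bounds of Theorem~\ref{thm:entry} are at most
$C(c+\sqrt c+\delta)/\eta<1/(2\eta)$.
\end{proof}

To state the threshold, define for $\gamma>0$, $u>0$ and $\varphi\in(0,\pi)$
\begin{gather*}
f_\pm(u,\varphi)=(1\pm e^{-u})\,\sin\varphi\;e^{-\gamma u/(2\sin\varphi)},\qquad f_*=\max f_-,\\
\Lambda(\theta)=\frac1{2\pi}\int_0^\infty\!\!\int_0^\pi
\log\big[(1+\theta f_+)(1-\theta f_-)\big]\,d\varphi\,du,\qquad
s_*(\gamma)=\frac12\sup_{0\le\theta<1/f_*}\Lambda(\theta).
\end{gather*}

\begin{theorem}[Sharp threshold]\label{thm:sharp}
Consider the homogeneous model with $d\gg(\log n)^2$. Suppose $\sigma^2\log n\to s$ and
$\eta/\sigma^2\to\gamma$, where $s,\gamma\in(0,\infty)$. Then $0<s_*(\gamma)<\pi^2/48$, and
\[
\P\{\widehat\Pi=\Pi_*\}\to
\begin{cases}1&\text{if }s<s_*(\gamma),\\0&\text{if }s>s_*(\gamma).\end{cases}
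\]
\end{theorem}

Bandwidths of a different order do not help.

\begin{theorem}\label{thm:converse}
Consider the homogeneous model under \eqref{eq:standing}, with $d\ge L^{20}$. If
$\liminf\sigma^2\log n>\pi^2/48$, then $\P\{\widehat\Pi=\Pi_*\}\to0$.
\end{theorem}

\section{Resolvent representation}\label{sec:res}

Let $z=E+\iu\eta/2$ with $E\in\R$. Let $\cH$ be the space of square-integrable complex
functions of $E$, viewed as a real Hilbert space with
$\ip uv=\frac1{2\pi}\Re\int u\bar v\,dE$. With $R_A(z)=(A-z)^{-1}$, define elements of $\cH$ by
\[
\xi_i=(R_A(z)\one)_i,\qquad\zeta_i=(R_B(z)\one)_i.
\]

\begin{proposition}\label{prop:rep}
We have $X_{ij}=\ip{\xi_i}{\zeta_j}$ and $\Tr\Sigma(\xi)=\Tr\Sigma(\zeta)=1/\eta$.
\end{proposition}
\begin{proof}
For real $x,y$, the residue theorem gives
\begin{equation}\label{eq:cauchy}
\Big\langle\frac1{x-z},\frac1{y-z}\Big\rangle=\Re\frac1{\eta+\iu(x-y)}=\frac{\eta}{(x-y)^2+\eta^2}.
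\end{equation}
Now insert the spectral decompositions of $A$ and $B$.
\end{proof}

Let $\rho_{\rm sc}$ be the semicircle density on $[-2,2]$ and $m_0$ its Stieltjes transform.
Then $w\triangleq-m_0(z)$ satisfies $w+1/w=z$, $|w|<1$ and $\Im w<0$. Writing
$w=e^{-\beta-\iu\varphi}$ with $\beta>0$ and $\varphi\in(0,\pi)$, we have
\begin{equation}\label{eq:polar}
E=2\cosh\beta\cos\varphi,\qquad\eta=4\sinh\beta\sin\varphi.
\end{equation}
Define $\phi_k=-w^{k+1}\in\cH$ for $k\ge0$, and the Gram matrix
$Q=(\ip{\phi_k}{\phi_\ell})_{1\le k,\ell\le n}$.

\begin{lemma}\label{lem:phi}
We have $|w|\le e^{-c\eta}$, $|wz|\le2$ and $\|\phi_k\|\lesssim e^{-c\eta k}$. Moreover
$\sum_{k\ge0}\|\phi_k\|^2=1/\eta$, and $\|\sum_kc_k\phi_k\|^2\le\sum_kc_k^2$ for real $c_k$.
In particular, $\|Q\|\le1$ and $\|Q\|_F^2\le1/\eta$.
\end{lemma}
\begin{proof}
The first claims follow from $\sinh\beta\ge\eta/4$ and $wz=1+w^2$. The Chebyshev polynomials
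$U_k(x/2)$ are orthonormal for $\rho_{\rm sc}$, and their generating function reads
$(x-z)^{-1}=\sum_k\phi_kU_k(x/2)$. Parseval's identity and \eqref{eq:cauchy} give
$\sum_k\|\phi_k\|^2=1/\eta$. For $f(x)=\rho_{\rm sc}(x)\sum_kc_kU_k(x/2)$ we have
$\sum_kc_k\phi_k=\int f(x)(x-z)^{-1}dx$. By \eqref{eq:cauchy} and Young's inequality, its
squared norm is at most $\pi\int f^2$. This is at most $\sum_kc_k^2$ since
$\rho_{\rm sc}\le1/\pi$.
\end{proof}

\section{Tools from probability and random matrix theory}\label{sec:tools}

We relabel $B$ so that $\pi_*$ is the identity. Condition \eqref{eq:moment} survives a
decrease of $d$, so in the analysis of GRAMPA we assume $d\le L^{20}$. Everywhere we may also
assume
\begin{equation}\label{eq:bounded}
|a_{ij}|,\ |b_{ij}|\le C/\sqrt d.
\end{equation}
Indeed, \eqref{eq:moment} with $k=(\log n)^2$ gives
$\E[(1+a_{ij}^2)\one\{|a_{ij}|>eC_0/\sqrt d\}]\le2e^{-(\log n)^2}$. Truncate at this level,
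recenter, and restore the off-diagonal variances. This moves every $\rho_{ij}$, and w.h.p.\
every entry, by at most $e^{-(\log n)^2/3}$. On bounded entries, our similarity matrices are
Lipschitz with constant $n^{O(\log\log n)}$. Both changes are therefore absorbed by the error
terms below.

\subsection{Concentration inequalities and the local law}

\begin{lemma}\label{lem:conc}
(a) Fix $i$, and let $u_j$ be Hilbert space vectors independent of row $i$ of $A$, with
$u_i=0$. Then w.h.p.
\[
\Big\|\sum_ja_{ij}u_j\Big\|\lesssim\sqrt{\Tr\Sigma(u)}+\sqrt{\|\Sigma(u)\|\log n}
+\frac{\log n}{\sqrt d}\max_j\|u_j\|.
\]
(b) If $(g,h)$ is a centered Gaussian vector whose covariance has norm $O(1)$, and $M$ is
deterministic, then w.h.p.\ $|g^\top Mh-\E g^\top Mh|\lesssim\|M\|_F\sqrt{\log n}+\|M\|\log n$.
\end{lemma}
\begin{proof}
Part (a) is Talagrand's inequality \cite{KR} for the supremum of $\sum_ja_{ij}\ip{u_j}v$ over
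unit vectors $v$, whose mean is at most $\sqrt{\Tr\Sigma(u)}$. Part (b) is the Hanson--Wright
inequality \cite{RV}.
\end{proof}

\begin{lemma}\label{lem:local}
Under \eqref{eq:standing}, w.h.p.\ $\|A\|\lesssim1$ and, for all $i,j,E$, the matrix
$R=R_A(z)$ satisfies
\[
|R_{ij}-m_0\one\{i=j\}|\lesssim(\log n/d)^{1/4},\qquad|R_{ij}|\lesssim(1+|E|)^{-1}.
\]
\end{lemma}
\begin{proof}
The norm bound follows from \eqref{eq:bounded} and \cite[Corollary 3.12, Remark 3.13]{BvH}.
For a given $E$, the first resolvent bound is the local law \cite[Theorem 2.2]{HKM}, applied
with $q=c\sqrt d$, $f=0$, $r=\log n$ and a large constant $t$. A net makes it uniform over
$|E|\le n$. The rest follows from $\|R\|\le2/|E|$ for $|E|\ge2\|A\|$.
\end{proof}

\subsection{A Gaussian coupling}

The next lemma bounds a Wasserstein distance of high order by the velocity along an
interpolation. This method goes back to Otto and Villani \cite{OV}. Its use for sums of
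independent vectors and for tail probabilities is due to Bonis \cite{Bonis} and to Fang and
Koike \cite{FK}. We prove the form that we need.

\begin{lemma}\label{lem:couple}
Let $Y_j$ be finitely many independent centered vectors in $\R^K$, $K\ge2$, with
$\|Y_j\|\le\tau\le K^{-1/2}$. Suppose that $Y=\sum_jY_j$ has covariance $\Sigma$ with
$\|\Sigma\|\lesssim1$. For any covariance $\Sigma'$, one can couple $Y$ with
$G'\sim N(0,\Sigma')$ so that with probability at least $1-e^{-K}$,
\[
\|Y-G'\|\lesssim\sqrt K\,\big((\tau\sqrt K)^{1/3}+\|\Sigma-\Sigma'\|^{1/2}\big).
\]
\end{lemma}
\begin{proof}
By Markov's inequality it suffices to bound the Wasserstein distance $W_K$. Since
$\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}$, we may take $\Sigma'=\Sigma$.
Let $\lambda=(\tau\sqrt K)^{1/3}\le1$. Take $G\sim N(0,\Sigma)$ and $g\sim N(0,I)$ with
$Y,G,g$ independent, and set
\[
Z_t=\sqrt t\,Y+\sqrt{1-t}\,G+\lambda g .
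\]
The laws of $Z_t$ solve the continuity equation with velocity $V_t=\E[\dot Z_t\mid Z_t]$.
Hence $W_K(Z_0,Z_1)\le\int_0^1\|V_t\|_{L^K}dt$ by \cite[Theorem 8.3.1]{AGS}. As
$\|\lambda g\|_{L^K}\lesssim\lambda\sqrt K$, it remains to show
$\|V_t\|_{L^K}\lesssim\lambda\sqrt K$.

Gaussian integration by parts gives
$\E[G\mid Z_t]=\sqrt{1-t}\,\lambda^{-1}\Sigma\,\E[g\mid Z_t]$. By independence,
$\E[Y_jf(Z_t-\sqrt tY_j)]=0$ for bounded $f$. Translating $g$ turns this into
\[
\E[Y_je^{-\theta_j}\mid Z_t]=0,\qquad
\theta_j=\sqrt t\,\ip g{Y_j}/\lambda+t\|Y_j\|^2/(2\lambda^2).
\]
With $\widehat\Sigma=\sum_jY_jY_j^\top$ and $c_j=1-e^{-\theta_j}-\sqrt t\ip g{Y_j}/\lambda$,
we obtain
\[
2V_t=\E\Big[\lambda^{-1}(\widehat\Sigma-\Sigma)g+t^{-1/2}\sum_jc_jY_j\ \Big|\ Z_t\Big].
\]
Since $\tau/\lambda\le K^{-1/2}$, we have
$|c_j|\lesssim t\lambda^{-2}e^{\|g\|/\sqrt K}(\ip g{Y_j}^2+\|Y_j\|^2)$. Also
$\sum_j\ip g{Y_j}^4\le\tau^2\|g\|^4\|\widehat\Sigma\|$ and
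$\sum_j\|Y_j\|^4\le\tau^2K\|\widehat\Sigma\|$. Therefore
\[
\Big\|\sum_jc_jY_j\Big\|\le\|\widehat\Sigma\|^{1/2}\Big(\sum_jc_j^2\Big)^{1/2}
\lesssim t\tau\lambda^{-2}\,\|\widehat\Sigma\|\,e^{\|g\|/\sqrt K}(\|g\|^2+\sqrt K).
\]
The matrix Bernstein inequality \cite{Tropp} gives
$\|\widehat\Sigma-\Sigma\|_{L^K}\lesssim\tau\sqrt K$. By Gaussian concentration,
$e^{\|g\|/\sqrt K}$ and $\|g\|^2/K$ are bounded in $L^{2K}$. As $g$ is independent of
$\widehat\Sigma$, we conclude that $\|V_t\|_{L^K}\lesssim\tau K/\lambda^2=\lambda\sqrt K$.
\end{proof}

\subsection{Gaussian approximation of the similarity matrix}

\begin{theorem}[Gaussian approximation]\label{thm:gauss}
Assume \eqref{eq:standing}. There are numbers $r_{ik}\in[\rho^k,1]$, equal to $\rho^k$ in the
homogeneous model, with the following property. Fix $\kappa,D>0$, and let $S\subset[n]$ be
deterministic with $|S|\le n^{1-\kappa}$. On an extended probability space there are
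independent centered Gaussian vectors $(g_i,h_i)\in\R^n\times\R^n$, $i\in S$, with
\[
\E g_ig_i^\top=\E h_ih_i^\top=I,\qquad\E g_ih_i^\top=\diag(r_{i1},\dots,r_{in}),
\]
and random variables $p_i,p_i'$, such that with probability at least $1-n^{-D}$,
\[
|X_{ij}-g_i^\top Qh_j-p_i-p_j'|\lesssim\delta L\quad\text{and}\quad
|p_i|+|p'_j|\lesssim\sqrt{\log n}\qquad\text{for all }i,j\in S.
\]
\end{theorem}

The proof is given in Section~\ref{sec:gauss}.

\section{Proofs of the results on GRAMPA}\label{sec:proof}

\subsection{Entrywise bounds}

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
Apply Theorem~\ref{thm:gauss} with $S=\{i,j\}$. By Lemmas~\ref{lem:phi} and
\ref{lem:conc}(b), $g_i^\top Qh_j$ is w.h.p.\ within $O(\sqrt{L\log n})$ of its mean. The mean
is zero if $i\ne j$. If $i=j$, then since $0\le1-r_{ik}\le k\sigma^2$, it equals
\[
\sum_{k=1}^nr_{ik}\|\phi_k\|^2=\frac1\eta+O\Big(1+\sigma^2\sum_kke^{-c\eta k}\Big)
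=\frac1\eta+O\Big(1+\frac{\sigma^2}{\eta^2}\Big).
\]
A union bound over $i,j$ completes the proof.
\end{proof}

\subsection{The gain of a transposition}

For the rest of this section the model is homogeneous, and
$\Omega=\diag(\rho,\rho^2,\dots,\rho^n)$. The \emph{gain} of a cycle $(i_1,\dots,i_m)$ of
distinct indices, $m\ge2$, is $\sum_t(X_{i_{t-1}i_t}-X_{i_ti_t})$, where $i_0=i_m$. GRAMPA
succeeds if every gain is negative and fails if some gain is positive. The terms $p_i,p_j'$
cancel in a gain. So Theorem~\ref{thm:gauss} approximates it, up to $O(m\delta L)$, by a copy of
\[
\Gamma_m=\sum_{t=1}^m(g_{t-1}-g_t)^\top Qh_t,\qquad g_0=g_m.
\]
There are independent standard Gaussian vectors $Z_i=(u_i,v_i)\in\R^{2n}$ with
\[
\sqrt2\,g_i=(I+\Omega)^{1/2}u_i+(I-\Omega)^{1/2}v_i,\qquad
\sqrt2\,h_i=(I+\Omega)^{1/2}u_i-(I-\Omega)^{1/2}v_i.
\]
With $(u,v)=(Z_1-Z_2)/\sqrt2$ and $Q_\pm=(I\pm\Omega)^{1/2}Q(I\pm\Omega)^{1/2}$, the symmetry
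of $Q$ gives
\begin{equation}\label{eq:G2}
\Gamma_2=-(g_1-g_2)^\top Q(h_1-h_2)=v^\top Q_-v-u^\top Q_+u.
\end{equation}
We need the spectra of $Q_\pm$, including the top eigenvalue of $Q_-$, since a single outlier
could change the large deviations of $\Gamma_2$. Part (b) below is a limit theorem of
Kac--Murdock--Szeg\H{o} type \cite{KMS}.

\begin{lemma}\label{lem:szego}
Under the assumptions of Theorem~\ref{thm:sharp}:
\begin{enumerate}
\item[(a)] $|Q_{k\ell}|\lesssim(1+|k-\ell|)^{-3/2}e^{-c\eta k}$.
\item[(b)] $\sigma^2\Tr[Q_\pm G(Q_\pm)]\to\frac1\pi\int_0^\infty\int_0^\pi f_\pm G(f_\pm)\,d\varphi\,du$
for every continuous $G$ on $[0,2]$.
\item[(c)] $\limsup\|Q_-\|\le f_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $|Q_{k\ell}|\lesssim e^{-c\eta(k+\ell)}$, it suffices to show
$|Q_{k,k+j}|\lesssim j^{-2}$ for $j\ge2$. We have $Q_{k,k+j}=\frac1{2\pi}\Re\int w^jF\,dE$,
where $F=e^{-M\beta}$ and $M=2k+2$. Let
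$\Delta=\Delta_1+\iu\Delta_2=2\sinh(\beta+\iu\varphi)$, so that $\Delta^2=z^2-4$.
Differentiating in $E$ gives $(\beta+\iu\varphi)'=1/\Delta$ and $w^j=-\Delta(w^j)'/j$. Two
integrations by parts yield
\[
\int w^jF\,dE=\frac1{j^2}\int w^j\,(F+3zF'+\Delta^2F'')\,dE.
\]
Here $\beta'=\Delta_1/|\Delta|^2$ and $|\Delta_1|\le2\sinh\beta$. Using
$\Im z=\Delta_2\tanh\beta$, we also get
\[
|\Delta|^2|\beta''|=\frac{|\Re(z\bar\Delta^3)|}{|\Delta|^4}
=\frac{|E\Delta_1(\Delta_1^2-3\Delta_2^2)+\Delta_2^2(3\Delta_1^2-\Delta_2^2)\tanh\beta|}{|\Delta|^4}
\le3|E||\beta'|+3\beta.
\]
Since $|wz|\le2$ and $|w|\sinh\beta\le\beta$, the last integrand is
$O(|w|^2+M|\beta'|(1+M\beta)e^{-M\beta})$. Its integral is $O(1)$, because $\beta$ is monotone
on each of the half-lines $E>0$ and $E<0$.

(b) Let $j$ be fixed and $\sigma^2k\to u\in(0,\infty)$. By \eqref{eq:polar}, $2k\beta$ tends to
$\gamma u/(2\sin\varphi)$ at $E=2\cos\varphi\in(-2,2)$, and to $\infty$ when $|E|>2$. Dominated
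convergence, with dominating function $C/(1+E^2)$, gives
\[
(Q_\pm)_{k,k+j}\to\frac1\pi\int_0^\pi f_\pm(u,\varphi)\cos(j\varphi)\,d\varphi.
\]
This is the $j$th Fourier coefficient of the even extension of $f_\pm(u,\cdot)$. By (a) and
dominated convergence, $(Q_\pm^p)_{k,k+j}$ then tends to the $j$th coefficient of
$f_\pm(u,\cdot)^p$ for each fixed $p\ge1$, and the convergence holds in $\ell^1$ over $j$. Also
$|(Q_\pm^p)_{kk}|\le C_pe^{-c\eta k}$. Summing over $k$ proves (b) for polynomials $G$. The
general case follows by uniform approximation, as $0\preceq Q_\pm\preceq2I$ and
$\sigma^2\Tr Q_\pm\lesssim1$.

(c) We have $\|Q_-\|^p\le\max_k\sum_\ell|(Q_-^p)_{k\ell}|$. Pass to a subsequence along which the
maximizing $k$ satisfies $\sigma^2k\to u\in[0,\infty]$. If $u\in\{0,\infty\}$, the sum tends to
zero, by (a) and the factor $(1-\rho^k)^{1/2}$. Otherwise it tends to the $\ell^1$ norm of the
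Fourier coefficients of $f_-(u,\cdot)^p$. This norm is at most
$C(\|f_-^p\|_\infty+\|\partial_\varphi f_-^p\|_\infty)\le C'pf_*^{p-1}$, since
$|\partial_\varphi f_-|\le1$. Take $p$th roots and let $p\to\infty$.
\end{proof}

By \eqref{eq:G2} and Lemma~\ref{lem:szego}, for fixed $\theta\in[0,1/f_*)$,
\begin{equation}\label{eq:mgf}
\E e^{\theta\Gamma_2/2}=\det(I+\theta Q_+)^{-1/2}\det(I-\theta Q_-)^{-1/2}=n^{-\Lambda(\theta)/s+o(1)}.
\end{equation}

\begin{lemma}\label{lem:Lambda}
The strictly concave function $\Lambda$ has its maximum at some $\theta_*\in(0,1/f_*)$, and
$0<s_*(\gamma)<\pi^2/48$.
\end{lemma}
\begin{proof}
We have $\Lambda'(0)>0$ because $f_+>f_-$. The smooth function $f_-$ attains $f_*$ at an interior
point, with $\varphi=\pi/2$. There $f_*-f_-$ vanishes at least quadratically, so its reciprocal is
not integrable in two dimensions. Hence $\Lambda'(\theta)\to-\infty$ as $\theta\uparrow1/f_*$.
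For $r=e^{-u}$ and any $x$, we have $(1+(1+r)x)(1-(1-r)x)\le1/(1-r^2)$, with equality only at
$x=r/(1-r^2)$. Thus $\Lambda(\theta_*)<-\frac12\int_0^\infty\log(1-e^{-2u})\,du=\pi^2/24$.
\end{proof}

\subsection{Recovery below the threshold}

Let $s<s_*(\gamma)$ and $\lambda=\theta_*/2$. By \eqref{eq:mgf},
$\E e^{\lambda\Gamma_2}\le n^{-2-4\kappa}$ for some fixed $\kappa>0$. As in database alignment
\cite{DCK}, we compare longer cycles with transpositions.

Split $Q\Omega=M_s+M_a$ into its symmetric and antisymmetric parts. Then
$|(M_a)_{k\ell}|\le|Q_{k\ell}|\min(1,\sigma^2|k-\ell|)$. By Lemma~\ref{lem:szego}(a),
$\|M_a\|=o(1)$ and $\|M_a\|_F^2=o(\log n)$. So for fixed $m$, Lemma~\ref{lem:conc}(b) shows that
\[
\Gamma_m'\triangleq\Gamma_m-\sum_tg_{t-1}^\top M_ag_t=\Gamma_m+o(\log n)\quad\text{w.h.p.}
\]
Note that $\Gamma_2'=\Gamma_2$. Given $g_t$, the vector $h_t$ has law $N(\Omega g_t,I-\Omega^2)$.
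Hence
\[
\E e^{\lambda\Gamma_m'}=\E\prod_{t=1}^mJ(g_{t-1}-g_t),\qquad
J(x)=\exp\Big(-\frac\lambda2x^\top M_sx+\frac{\lambda^2}2\|(I-\Omega^2)^{1/2}Qx\|^2\Big).
\]
The kernel $J(x-y)$ defines a self-adjoint operator $\mathcal J$ on $L^2(N(0,I))$, with
$\|\mathcal J\|_F^2=\E e^{\lambda\Gamma_2}$. Therefore
$\E e^{\lambda\Gamma_m'}=\Tr\mathcal J^m\le\|\mathcal J\|_F^m\le n^{-m(1+2\kappa)}$, and
\[
\P\{\Gamma_m'\ge-(\kappa/\lambda)m\log n\}\le n^{-m(1+\kappa)}.
\]
Put $c_1=\kappa/(2\lambda)$ and fix an integer $M\ge2$. Apply Theorem~\ref{thm:gauss}, with
$D=2M+1$, to the vertex set of each cycle of length at most $2M$. By a union bound, with
probability $1-o(1)$ every cycle of length $m\le2M$ has gain at most $-c_1m\log n$.

By Theorem~\ref{thm:entry} we may also assume $\max_{i,j}|X_{ij}|\le C_1\log n$, where $C_1$ does
not depend on $M$. Cut a cycle of length $m>2M$ into arcs having between $M$ and $2M$ vertices,
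and close each arc into a cycle. This replaces one entry of $X$ per arc. The original gain is
thus at most $(-c_1+2C_1/M)\,m\log n$, which is negative once $M>2C_1/c_1$. This proves the case
$s<s_*(\gamma)$ of Theorem~\ref{thm:sharp}.\qed

\subsection{Failure above the threshold}

\begin{lemma}\label{lem:pair}
Fix $c,\kappa>0$. Let $Z_1,\dots,Z_N$ be independent standard Gaussian vectors, in a dimension
that may depend on $N$. Let $\nu=N(0,V)$ have relative entropy $\mathcal I\le(2-\kappa)\log N$
with respect to $N(0,I)$, and suppose $\|V-I\|_F\ll\log N$. If $\nu(\mathcal B)\ge c$, then with
probability $1-o(1)$ we have $(Z_i-Z_j)/\sqrt2\in\mathcal B$ for some $i\ne j$.
\end{lemma}
\begin{proof}
Tilt the law of $(Z_1,Z_2)$ by the density $\ell(z_1,z_2)=\frac{d\nu}{dN(0,I)}((z_1-z_2)/\sqrt2)$.
Both tilted marginals equal $N(0,(I+V)/2)$; let $\ell_1$ be their density with respect to
$N(0,I)$. Under the tilted law, $\log\ell$ has mean $\mathcal I$. Each $\log\ell_1(Z_i)$ has mean at
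most $\mathcal I/2$, because relative entropy with respect to a product measure is superadditive.
All three variables have variance at most $\|V-I\|_F^2$. With $t=(\kappa/10)\log N$, the set
\[
\mathcal E=\Big\{\frac{z_1-z_2}{\sqrt2}\in\mathcal B,\ \ |\log\ell-\mathcal I|\le t,\ \
\ell_1(z_1),\ell_1(z_2)\le e^{\mathcal I/2+t}\Big\}
\]
therefore has tilted probability at least $c/2$. Its original probability is then
$q\ge\frac c2e^{-\mathcal I-t}$. Integrating $\ell$ over one variable gives $\ell_1$, so every
section of $\mathcal E$ has Gaussian measure at most $q'=e^{-\mathcal I+t}e^{\mathcal I/2+t}$. Let
$Y$ count the pairs $i\le N/2<j$ with $(Z_i,Z_j)\in\mathcal E$. Then
\[
\frac{\operatorname{Var}Y}{(\E Y)^2}\lesssim\frac1{N^2q}+\frac{q'}{Nq}
\lesssim\frac{e^{\mathcal I+t}}{N^2}+\frac{e^{\mathcal I/2+3t}}N\to0.\qedhere
\]
\end{proof}

We apply this to the vectors $Z_i$, $i\in S$, where $|S|=\lfloor n^{1-\kappa}\rfloor$ and $\kappa$
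is small. By Theorem~\ref{thm:gauss}, some transposition has positive gain with probability
$1-o(1)$ once we find a law $\nu=N(0,V)$ for $(u,v)$ in \eqref{eq:G2} such that
\begin{equation}\label{eq:goal}
\limsup\frac{\mathcal I}{\log n}<2,\qquad\|V-I\|_F^2\lesssim\log n,\qquad
\nu\{\Gamma_2\ge y\}\ge c\ \text{ for some }y\gg\delta L.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $s>s_*(\gamma)$]
By Lemma~\ref{lem:Lambda} we can fix $\theta$ slightly above $\theta_*$ with $\Lambda'(\theta)<0$ and
$\Lambda(\theta)-\theta\Lambda'(\theta)<2s$. Let $\nu$ have density proportional to
$e^{\theta\Gamma_2/2}$, so that $V=\diag((I+\theta Q_+)^{-1},(I-\theta Q_-)^{-1})$. By
Lemma~\ref{lem:szego} and \eqref{eq:mgf},
\[
\frac{\E_\nu\Gamma_2}{\log n}\to-\frac{2\Lambda'(\theta)}s>0,\qquad
\frac{\mathcal I}{\log n}\to\frac{\Lambda(\theta)-\theta\Lambda'(\theta)}s<2,
\]
while $\operatorname{Var}_\nu\Gamma_2$ and $\|V-I\|_F^2$ are $O(\log n)$. Since
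$\delta L\ll\log n$, \eqref{eq:goal} holds with $y=\frac12\E_\nu\Gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $V=\diag(I-\Omega,I+\Omega)$. As $\rho^k\le e^{-\sigma^2k}$, we have
$\|V-I\|_F^2\le\sigma^{-2}\lesssim\log n$ and
\[
\mathcal I=-\frac12\sum_{k=1}^n\log(1-\rho^{2k})
\le-\frac1{2\sigma^2}\int_0^\infty\log(1-e^{-2u})\,du=\frac{\pi^2}{24\sigma^2}.
\]
Under $\nu$ we have $\Gamma_2=-2g^\top Qh$, where $g,h$ are independent with law $N(0,I-\Omega^2)$.
Given $h$, this is a centered Gaussian variable of variance at least $4\sigma^2(Qh)_1^2$. In turn,
$(Qh)_1$ is Gaussian with variance at least $\sigma^2Q_{11}^2$, and $Q_{11}\gtrsim1$ because
$|w|\ge1/(1+|z|)$. Hence $\nu\{\Gamma_2\ge c\sigma^2\}\ge c$. Finally,
$\delta L=L^{-5/4}\ll\sigma^2$, so \eqref{eq:goal} holds.
\end{proof}

\section{A tree-counting variant for constant noise}\label{sec:tree}

The coordinate $g_{ik}$ in Theorem~\ref{thm:gauss} stands for the signed count of paths of length
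$k$ from $i$. GRAMPA stops at $\sigma^2\asymp1/\log n$ because it has only one such feature of
correlation $\rho^k$. Rooted trees with $k$ edges supply $(1/\alpha+o(1))^k$ of them \cite{Otter}.

Signed tree counts, the threshold $\sqrt\alpha$, and the use of color coding \cite{AYZ} in this
setting come from \cite{MWXY2,MWXY1}. The trees of \cite{MWXY1} have $\Theta(\log n)$ edges, which
causes the large exponent in the running time. Ours have $\Theta(\log\log n)$ edges. Templates of
this size, evaluated away from the queried vertex to get exponential tails, were used by Huang,
Jiao, Li and Li \cite{HJLL} for dense geometric graphs, together with an enumeration of seeds and
a refinement step. Here we clip the counts and multiply once more by the matrix.
Lemma~\ref{lem:couple} then controls all $n^2$ scores, also for sparse matrices, so neither seeds
nor refinement are needed.

\subsection{The algorithm and its guarantee}

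Fix $\rho_0\in(\sqrt\alpha,1]$ and let $N=\lceil2\log\log n/\log(\rho_0^2/\alpha)\rceil$. Let $\cT$
be the set of unlabeled rooted trees with $N$ edges, and $K=|\cT|$. Then
\begin{equation}\label{eq:otter}
K=(1/\alpha+o(1))^N,\qquad K\rho_0^{2N}=(\log n)^{2+o(1)}.
\end{equation}
Let $\mathcal C_T(j)$ be the set of copies of $T$ rooted at $j$ in the complete graph on $[n]$. It
has $(n-1)\cdots(n-N)/\aut(T)$ elements. For a weight function $\omega$ on copies, put
\[
W_T^{A,\omega}(j)=\sqrt{\aut(T)}\sum_{H\in\mathcal C_T(j)}\omega(H)\,a_H,\qquad a_H=\prod_{e\in H}a_e.
\]
Let $[x]$ be the projection of $x\in\R^K$ onto the ball of radius $r=13^NK$ about the origin.
\begin{enumerate}
\item Draw $\lceil e^{N+1}(\log n)^2\rceil$ independent uniform colorings of $[n]$ with $N+1$ colors.
Let $\omega(H)$ be the number of colorings that are injective on the vertices of $H$, divided by its
expectation.
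\item Split $[n]$ into $\lceil\log n\rceil$ blocks of nearly equal size, and let $S(i)$ be the block
of $i$. For $S\subset[n]$, write $\omega_S(H)=\omega(H)\one\{H\text{ has no vertex in }S\}$ and
$\xi_j^S=(W_T^{A,\omega_S}(j))_{T\in\cT}\in\R^K$. Compute
\[
\Phi_i^A=\sum_ja_{ij}\,[\xi_j^{S(i)}].
\]
Define $\zeta^S_j$ and $\Phi_i^B$ from $B$ in the same way.
\item Match $i$ to the index $\ell$ that maximizes $Y_{i\ell}=\ip{\Phi_i^A}{\Phi_\ell^B}$.
\end{enumerate}

\begin{theorem}\label{thm:tree}
Consider the correlated Wigner model with $1-\sigma^2\ge\rho_0$ and $d\ge(\log n)^{c_0}$, where
$c_0=24/\log(\rho_0^2/\alpha)$. The algorithm uses $n^2(\log n)^{O(1)}$ arithmetic operations. With
probability at least $1-n^{-10}$,
\[
\min_iY_{i\pi_*(i)}>\max_{\ell\ne\pi_*(i)}Y_{i\ell},
\]
and so its output is $\pi_*$.
\end{theorem}

For $\rho_0=3/4$ we have $c_0<48$, which is the example in the introduction.

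\subsection{Moments of tree counts}

By orthogonality of the monomials $a_H$, for deterministic weights,
\begin{equation}\label{eq:orth}
\E\big[W_T^{A,\omega}(j)W_{T'}^{B,\omega'}(j)\big]
=\one\{T=T'\}\frac{\aut(T)}{n^N}\sum_{H\in\mathcal C_T(j)}\omega(H)\omega'(H)\prod_{e\in H}\rho_e.
\end{equation}
The same holds with $\rho_e=1$ for two counts in the same matrix.

\begin{lemma}\label{lem:tree}
Let $W_1,\dots,W_q$, $q\le4$, be tree counts in $A$ or $B$ with deterministic weights in $[0,2]$.
\begin{enumerate}
\item[(a)] $\E W_1(j)^4\lesssim144^N$.
\item[(b)] For deterministic $t_j\in[-1,1]$, the average $Z=n^{-1}\sum_jt_jW_1(j)\cdots W_q(j)$
satisfies $|Z-\E Z|\le n^{-1/3}$ w.h.p.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $W_1(j)=\sum_Hc_Ha_H$. By symmetrization in one variable at a time, the fourth moment does
not decrease if each $a_e$ is multiplied by twice an independent sign. Bonami's inequality
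$\E f^4\le9^N(\E f^2)^2$ for polynomials of degree $N$ in the signs \cite[Chapter 9]{OD} then gives
\[
\E W_1(j)^4\le144^N\,\E\Big(\sum_Hc_H^2a_H^2\Big)^2\le16\cdot144^N\,\E\,(Cn/d)^{|H\cap H'|}.
\]
Here $H,H'$ are independent and uniform in $\mathcal C_T(j)$, and $|H\cap H'|$ counts common edges.
Any $k$ edges of $H$ touch at least $k$ non-root vertices, so they all lie in $H'$ with probability
at most $(N/(n-1))^k$. Summing over subsets of edges bounds the last expectation by
$(1+C'N/d)^N\lesssim1$.

(b) Fix an integer $p\ge1$. The variable $nZ$ is a sum of monomials with coefficients of size
$n^{o(1)}$, one for each $q$-tuple of trees with a common root. Expand $\E(nZ-n\E Z)^{2p}$ into
expectations of products of $2p$ centered monomials. A term vanishes unless each monomial shares an
edge with another one. In that case the union of all the trees has at most $p$ components, so its
numbers of vertices and edges satisfy $v\le e+p$. By \eqref{eq:bounded}, a monomial on $k$ distinct
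edges has expectation at most $n^{-k}$ in absolute value. The term is therefore at most
$n^{-e+o(1)}$. Since $v\le8p(N+1)$, the number of terms with $v$ vertices is at most
$n^vv^{8p(N+1)}=n^{v+o(1)}$. Thus $\E(Z-\E Z)^{2p}\le n^{-p+o(1)}$, and Markov's inequality applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\emph{Running time.} Fix a coloring and a block $S$. For a rooted tree $T$ and a set $\mathsf C$ of
$|V(T)|$ colors, let $f(T,\mathsf C,j)$ be the sum of the edge products over all embeddings of $T$
that are rooted at $j$, avoid $S$, and use each color of $\mathsf C$ once. Deleting an edge at the
root splits $T$ into rooted trees $T_1,T_2$, and
\[
f(T,\mathsf C,j)=\sum_{\mathsf C_1\sqcup\mathsf C_2=\mathsf C}f(T_1,\mathsf C_1,j)\sum_{j'}a_{jj'}f(T_2,\mathsf C_2,j').
\]
This recursion costs $O(N3^Nn^2)$ operations per tree, and it counts each copy $\aut(T)$ times.
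There are polylogarithmically many trees, colorings and blocks. Computing the vectors $\Phi$ and the
matrix $Y$ costs a further $O(Kn^2)$.

\emph{Removing two rows.} By Chernoff's bound and a union bound over $n^{N+1}$ vertex sets, w.h.p.\
$\omega(H)\in[1/2,2]$ for all $H$. Condition on such colorings. After the relabeling that makes
$\pi_*$ the identity, $B$ has its own weights in $[1/2,2]$ and its own blocks $S'(\cdot)$. Since
$2\log(169\alpha^{-6})<24$, we have
\begin{equation}\label{eq:dtree}
d\gg169^NK^6=r^2K^4.
\end{equation}
Fix $i,\ell$, possibly equal. Put $S=S(i)\cup\{\ell\}$, $S'=S'(\ell)\cup\{i\}$, $u_j=[\xi_j^S]$ and
$v_j=[\zeta_j^{S'}]$. These vectors vanish for $j\in\{i,\ell\}$ and are independent of rows $i$ and
$\ell$ of both matrices. Let $U=\sum_ja_{ij}u_j$ and $V=\sum_jb_{\ell j}v_j$.

The difference $\xi_j^{S(i)}-\xi_j^S$ is a vector of tree counts supported on copies through $\ell$,
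and these form a fraction $(N+1)/n$ of all rooted copies. By \eqref{eq:orth} and
Lemma~\ref{lem:tree}(b), w.h.p.\ $n^{-1}\sum_j\|\xi_j^{S(i)}-\xi_j^S\|^2\le n^{-1/4}$. The projection
is $1$-Lipschitz, so Lemma~\ref{lem:conc}(a) and \eqref{eq:dtree} give $\|\Phi_i^A-U\|\le1$ w.h.p.
Likewise $\|\Phi_\ell^B-V\|\le1$.

\emph{Fluctuations.} By \eqref{eq:orth} and Lemma~\ref{lem:tree}(b), w.h.p.\
$\Sigma(u)\preceq\Sigma(\xi^S)\preceq5I$, and similarly $\Sigma(v)\preceq5I$. Condition on all entries
outside rows and columns $i,\ell$. Then $(U,V)\in\R^{2K}$ is a sum of independent centered vectors of
norm at most $\tau=Cr/\sqrt d$, and $\tau K^2\ll1$ by \eqref{eq:dtree}. By Lemma~\ref{lem:couple}, it
is within distance $1$ of a Gaussian vector with the same covariance, except with probability
$e^{-2K}$. As $K\gg\log n$, Lemma~\ref{lem:conc}(b) shows that w.h.p.\ this Gaussian vector has norm
$O(\sqrt K)$ and
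\begin{equation}\label{eq:Y}
Y_{i\ell}=\mu_i\one\{i=\ell\}+O(\sqrt{K\log n}),\qquad\mu_i=\frac1n\sum_{j\ne i}\rho_{ij}\ip{u_j}{v_j}.
\end{equation}

\emph{Signal.} Let $i=\ell$. A fraction $1-O(N/\log n)$ of the rooted copies avoids $S\cup S'$. By
\eqref{eq:orth} and Lemma~\ref{lem:tree}(b), w.h.p.
\[
\frac1n\sum_{j\ne i}\rho_{ij}\ip{\xi_j^S}{\zeta_j^{S'}}\ge\Big(\frac14-o(1)\Big)K\rho_0^{N+1}.
\]
The projection changes a summand only if one of its two vectors has norm above $r$. By both parts of
Lemma~\ref{lem:tree}, the total change is w.h.p.\ at most
\[
\frac1{nr^2}\sum_j\big(\|\xi_j^S\|^4+\|\zeta_j^{S'}\|^4\big)\lesssim\frac{K^2144^N}{r^2}=o(1).
\]
Hence $\mu_i\ge\sqrt K(\log n)^{1-o(1)}$ by \eqref{eq:otter}. This dominates the error in
\eqref{eq:Y}, and a union bound over $i,\ell$ completes the proof.\qed

\section{Proof of the Gaussian approximation}\label{sec:gauss}

We return to the notation of Section~\ref{sec:res} and prove Theorem~\ref{thm:gauss}. Put
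$\eps=L/\sqrt d$. Then $L^{-9}\le\eps\ll1$ and $\delta=\eps^{1/4}$. Statements about $A$ and $\xi$
apply equally to $B$ and $\zeta$.

\subsection{Notation and matrix identities}

For $S\subset[n]$, let $R^{(S)}$ be the resolvent of the minor of $A$ on $S^c$. Let $\xi^{(S)}$ equal
$R^{(S)}\one$ on $S^c$ and zero on $S$, and put $F_i=\sum_ja_{ij}\xi_j^{(i)}$. The Schur complement
formula gives
\begin{equation}\label{eq:schur}
\xi_j=\xi_j^{(i)}+R_{ji}(1-F_i)\qquad\text{for all }i,j,\text{ including }j=i.
\end{equation}
The rows of $(A-z)\xi=\one$ indexed by $S^c$ give $\xi-\xi^{(S)}=-R^{(S)}A_{S^cS}\,\xi_S$ on $S^c$.
Hence
\begin{equation}\label{eq:minor}
\sum_j\|\xi_j-\xi_j^{(S)}\|^2\le(1+4L^2\|A\|^2)\sum_{i\in S}\|\xi_i\|^2.
\end{equation}

We also need a crude row sum bound, obtained as in \cite[Section 7.3]{FMWX2}. Fix $E$. By
Lemma~\ref{lem:conc}(a) and $\|R^{(i)}\|\le2L$, followed by \eqref{eq:schur} and
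Lemma~\ref{lem:local}, w.h.p.
\[
\max_i|F_i(z)|\lesssim L^{3/2}+\eps\max_{i,j}|\xi_j^{(i)}(z)|\lesssim L^{3/2}+\eps\max_i|F_i(z)|.
\]
The last term can be absorbed, so $\|\xi(z)\|_\infty\lesssim L^{3/2}/(1+|E|)$ w.h.p. Since
$\|A\|\le n$, we always have $\|\xi(z)\|_\infty\le n^2/(1+|E|)$. Thus for each fixed $p$,
\begin{equation}\label{eq:crude}
\big(\E\|\xi(z)\|_\infty^p\big)^{1/p}\lesssim L^{3/2}/(1+|E|).
\end{equation}

\subsection{Expansion in self-avoiding paths}

Let $x_k(i)$ be the sum of $a_{\mathsf p}=\prod_{e\in\mathsf p}a_e$ over the self-avoiding paths
$\mathsf p$ with $k$ edges that start at $i$. Thus $x_0=\one$, and $x_k=0$ for $k<0$ or $k\ge n$.
Define $y_k$ from $B$ in the same way, and set
\[
\tilde\xi_i=\sum_kx_k(i)\phi_k,\qquad\tilde\zeta_i=\sum_ky_k(i)\phi_k.
\]

\begin{lemma}\label{lem:path}
$\|\E\Sigma(\xi-\tilde\xi)\|\lesssim\eps^2$ and $\Tr\E\Sigma(\xi-\tilde\xi)\lesssim\eps^2L$.
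\end{lemma}
\begin{proof}
Let $e_k=Ax_k-x_{k+1}-x_{k-1}$. We claim that for deterministic complex $c_k$,
\begin{equation}\label{eq:ek}
\E\Big|\sum_{k\ge0}c_ke_k(i)\Big|^2\lesssim\frac1d\sum_k|c_k|^2+\frac1n\Big(\sum_k(k+1)|c_k|\Big)^2.
\end{equation}
Expand $\sum_{j\ne i}a_{ij}x_k(j)$ over paths $(j=j_0,\dots,j_k)$. Those that avoid $i$ give
$x_{k+1}(i)$. Separating those with $j_1=i$ from those with $j_t=i$ for some $t\ge2$, we get
\[
e_k(i)=\sum_{\mathsf p}\sum_{j\notin\mathsf p}\Big(a_{ij}^2-\frac1n\Big)a_{\mathsf p}
-\frac knx_{k-1}(i)+a_{ii}x_k(i)+e_k^\circ(i).
\]
Here $\mathsf p$ runs over paths from $i$ with $k-1$ edges, and $e_k^\circ(i)$ collects the case
$t\ge2$.

Each term of the double sum is a product of centered variables on $k$ distinct edges, with second
moment $O(n^{-k}/d)$. There are at most $n^k$ terms, and each edge set occurs at most twice. The
double sums are thus orthogonal for different $k$ and have second moments $O(1/d)$. Next,
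$e_k^\circ(i)$ has at most $kn^k$ terms. Each is a monomial on $k+1$ distinct edges, and each monomial
occurs at most twice, once for each orientation of its cycle. So $\E e_k^\circ(i)^2\le2k/n$. The two
remaining terms have second moment $O((k+1)^2/n)$. This proves \eqref{eq:ek}.

Since $\phi_1-z\phi_0=1$ and $\phi_{k+1}+\phi_{k-1}=z\phi_k$ for $k\ge1$, we have
$(A-z)\tilde\xi=\one+\sum_k\phi_ke_k$. In other words,
\[
\tilde\xi-\xi=R_A(z)\sum_k\phi_ke_k.
\]
The trace bound follows from $\|R_A(z)\|\le2L$, \eqref{eq:ek} and Lemma~\ref{lem:phi}.

For the norm bound, let $v\in\cH$ be a unit vector and use
$R_A(z)=\iu\int_0^\infty e^{-\iu t(A-z)}dt$. The vector $(\ip{\tilde\xi_j-\xi_j}v)_j$ is the real part of
\[
\iu\int_0^\infty e^{-\eta t/2}e^{-\iu tA}\sum_kc_k(t)e_k\,dt,\qquad
c_k(t)=\frac1{2\pi}\int e^{\iu tE}\,\bar v\,\phi_k\,dE.
\]
Lemma~\ref{lem:phi} gives $\sum_k\ip{\phi_k}{v'}^2\le1$ for every unit $v'$. Taking
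$v'=e^{-\iu tE}v$ and $v'=\iu e^{-\iu tE}v$ yields $\sum_k|c_k(t)|^2\le2$. Also
$|c_k(t)|\le\|\phi_k\|$. As $e^{-\iu tA}$ is unitary, Minkowski's inequality and \eqref{eq:ek} bound
the $L^2$ norm of the displayed vector by $CL\sqrt{n/d}=C\eps\sqrt n$.
\end{proof}

\subsection{Covariance bounds}

Let $\Sigma_i(u,v)=n^{-1}\sum_{j\ne i}\rho_{ij}\,u_j\otimes v_j$. For $0\le k<n$, let $r_{i,k+1}$ be
the average of $\rho_{ij}\prod_{e\in\mathsf p}\rho_e$ over $j\ne i$ and self-avoiding paths
$\mathsf p$ from $j$ with $k$ edges. These numbers are as required in Theorem~\ref{thm:gauss}. Choose
$K=\lceil CL\log(1/\eps)\rceil$ so that $|w|^K\le\eps$ for all $E$. Let $P$ be the orthogonal
projection of $\cH$ onto the span of $\phi_0,\dots,\phi_{K-1}$, and let $P^\perp=I-P$. Since
$\phi_{k+K}=w^K\phi_k$, Lemma~\ref{lem:phi} gives
\begin{equation}\label{eq:tail}
\Big\|\sum_{k\ge K}\phi_k\otimes\phi_k\Big\|\le\eps^2,\qquad\sum_{k\ge K}\|\phi_k\|^2\le\eps^2L.
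\end{equation}

\begin{lemma}\label{lem:cov}
W.h.p., for all $i,j$:
\begin{enumerate}
\item[(a)] $\|\Sigma(\xi)-\sum_{k<n}\phi_k\otimes\phi_k\|\lesssim\eps$ and
$\|\Sigma_i(\xi,\zeta)-\sum_{k<n}r_{i,k+1}\,\phi_k\otimes\phi_k\|\lesssim\eps$;
\item[(b)] $\|\Sigma(P^\perp\xi)\|\lesssim\eps^2$ and $\Tr\Sigma(P^\perp\xi)\lesssim\eps^2L$;
\item[(c)] $\|F_i\|+\|\xi_i\|+\|\xi_j^{(i)}\|\lesssim\sqrt L$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Expectations.} Distinct paths from $j$ give orthogonal monomials, and there are
$n^k(1+O(k^2/n))$ paths with $k$ edges. Hence
\[
\E\Sigma_i(\tilde\xi,\tilde\zeta)=\sum_{k<n}\big(r_{i,k+1}+O((k+1)^2/n)\big)\,\phi_k\otimes\phi_k,
\]
and the same holds for $\E\Sigma(\tilde\xi)$ with $1$ in place of $r_{i,k+1}$. By
Lemma~\ref{lem:path}, \eqref{eq:tail} and the Cauchy--Schwarz inequality, (a) and (b) hold for the
expectations of the operators concerned.

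\emph{Concentration.} Let $T$ be a deterministic diagonal matrix with $\|T\|\le1$, let
$z'=E'\pm\iu\eta/2$, and put $Z=n^{-1}\xi(z)^\top T\zeta(z')$. Resample the pair
$(a_{k\ell},b_{k\ell})$, mark the new quantities with a hat, and let
$t_{k\ell}=|\hat a_{k\ell}-a_{k\ell}|+|\hat b_{k\ell}-b_{k\ell}|$. The resolvent identity gives
$\hat\xi-\xi=-R_A(\hat A-A)\hat\xi$. So
$\|\hat\xi-\xi\|_2\lesssim Lt_{k\ell}\|\hat\xi\|_\infty\lesssim\eps\|\hat\xi\|_\infty$, and in
particular $\|\hat\xi\|_\infty\le2\|\xi\|_\infty$. With $u=R_A(z)T\zeta$ and $v=R_B(z')T\xi$, it
follows that
\[
n|\hat Z-Z|\lesssim t_{k\ell}\Big(\|\xi\|_\infty(|u_k|+|u_\ell|)+\|\zeta\|_\infty(|v_k|+|v_\ell|)
+L^2\|\xi\|_\infty\|\zeta\|_\infty\Big).
\]
We have $\|u\|_2\le2L\sqrt n\|\zeta\|_\infty$ and $\|v\|_2\le2L\sqrt n\|\xi\|_\infty$. Also
$\sum_\ell\E[t_{k\ell}^2\mid A,B]\lesssim1+\|A\|^2+\|B\|^2$. Therefore
\[
\mathcal V\triangleq\sum_{k\le\ell}\E\big[|\hat Z-Z|^2\mid A,B\big]
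\lesssim\frac{L^4}n(1+\|A\|^2+\|B\|^2)\,\|\xi\|_\infty^2\|\zeta\|_\infty^2.
\]
The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} states that
$\|Z-\E Z\|_{L^p}\le C\sqrt p\,\|\mathcal V^{1/2}\|_{L^p}$ for $p\ge2$. With \eqref{eq:crude} and
Lemma~\ref{lem:local}, we obtain for fixed $p$
\[
\|Z-\E Z\|_{L^p}\lesssim\frac{L^7}{\sqrt n\,(1+|E|)(1+|E'|)}.
\]
The operator $\Sigma_i(\xi,\zeta)$ has a $2\times2$ real kernel in $(E,E')$, whose entries are linear
combinations of the real and imaginary parts of such variables $Z$. By Minkowski's and Markov's
inequalities, it is w.h.p.\ within $n^{-1/3}$ of its expectation in Hilbert--Schmidt norm. Taking
$B=A$ gives the same for $\Sigma(\xi)$. This proves (a) and the first bound in (b). The second
follows as well, since $\Tr\Sigma(P^\perp\xi)=1/\eta-\Tr[P\Sigma(\xi)]$ and $P$ has rank $K$.

\emph{Proof of (c).} By \eqref{eq:crude}, $\|\xi_i\|\le n^{1/10}$ w.h.p. Then (a), \eqref{eq:minor}
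and Proposition~\ref{prop:rep} give $\|\Sigma(\xi^{(i)})\|\lesssim1$ and
$\Tr\Sigma(\xi^{(i)})\lesssim L$. Lemma~\ref{lem:conc}(a), now applied in $\cH$, shows that
$\max_i\|F_i\|\lesssim\sqrt L+\eps\max_{i,j}\|\xi_j^{(i)}\|$. By \eqref{eq:schur} and
Lemma~\ref{lem:local}, both $\|\xi_j\|$ and $\|\xi_j^{(i)}\|$ are $O(1+\max_i\|F_i\|)$. As
$\eps\ll1$, (c) follows.
\end{proof}

\subsection{Construction of the coupling}

Fix $D$ and $S$. Let $u_j$ and $v_j$ be the projections of $\xi_j^{(S)}$ and $\zeta_j^{(S)}$ onto the
ball of radius $C\sqrt L$ in $\cH$, where $C$ is the constant of Lemma~\ref{lem:cov}(c). They vanish
for $j\in S$ and depend only on the minors of $A,B$ on $S^c$. W.h.p.\ every $\xi_j$ lies in this ball,
so \eqref{eq:minor} gives, for all $i$,
\begin{equation}\label{eq:close}
\frac1n\sum_j\Big(\|u_j-\xi_j\|^2+\|\xi_j^{(i)}-\xi_j\|^2\Big)\lesssim L^3\,\frac{|S|+1}n\le n^{-c}
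\end{equation}
for a constant $c=c(\kappa)>0$. For $i\in S$ define $U_i=\sum_ja_{ij}Pu_j$ and $V_i=\sum_jb_{ij}Pv_j$.

In $F_i-U_i=\sum_ja_{ij}(\xi_j^{(i)}-Pu_j)$, the coefficients are independent of row $i$. W.h.p.\ they
have norm $O(\sqrt L)$, and by \eqref{eq:close} they differ from $P^\perp\xi_j$ by $O(n^{-c})$ in mean
square. Lemmas~\ref{lem:conc}(a) and \ref{lem:cov}(b) thus give $\|F_i-U_i\|\lesssim\eps\sqrt L$.
By \eqref{eq:schur},
\[
\xi_i=\phi_0+wF_i+(R_{ii}-m_0)(1-F_i).
\]
Lemma~\ref{lem:local} gives $|R_{ii}-m_0|\lesssim\min(\eps^{1/2},(1+|E|)^{-1})$. The last term
therefore has norm $O(\eps^{1/4}+\eps^{1/2}\sqrt L)$, and w.h.p.
\begin{equation}\label{eq:lin}
\|\xi_i-\phi_0-wU_i\|+\|\zeta_i-\phi_0-wV_i\|\lesssim\delta\sqrt L\qquad\text{for all }i\in S.
\end{equation}

Now condition on the two minors. The vectors $(U_i,V_i)$, $i\in S$, become independent. Each lies in a
space of dimension $2K$ and is a sum of independent centered vectors of norm at most
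$\tau=C\sqrt{L/d}$, where $\tau\sqrt K\lesssim\eps\sqrt{\log(1/\eps)}\ll1$. For $(g_i,h_i)$ with the law
prescribed in the theorem, put
\[
G_i=\sum_{k=1}^ng_{ik}\phi_{k-1},\qquad H_i=\sum_{k=1}^nh_{ik}\phi_{k-1}.
\]
Consider the event that, for every $i\in S$, the conditional covariance of $(U_i,V_i)$ is within
$C\eps$ of the covariance of $(PG_i,PH_i)$ in operator norm. This event depends only on the minors,
and it holds w.h.p.\ by Lemma~\ref{lem:cov}(a) and \eqref{eq:close}.

On this event, couple $(U_i,V_i)$ with $(PG_i,PH_i)$ by Lemma~\ref{lem:couple}, independently for each
$i$, and then draw $(g_i,h_i)$ from its conditional law given $(PG_i,PH_i)$. Off the event, draw the
$(g_i,h_i)$ independently of everything else. In both cases they are conditionally independent with
the prescribed laws, so the same is true unconditionally. Since $K\gg\log n$, w.h.p.
\[
\|U_i-PG_i\|+\|V_i-PH_i\|\lesssim\sqrt L\,\eps^{1/3}\log^{2/3}(1/\eps)\lesssim\delta\sqrt L.
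\]
By \eqref{eq:tail} and Lemma~\ref{lem:conc}(b), also
$\|P^\perp G_i\|+\|P^\perp H_i\|\lesssim\eps\sqrt L$ w.h.p. Multiplication by $w$ is a contraction of
$\cH$ that maps $\phi_{k-1}$ to $\phi_k$. So \eqref{eq:lin} becomes
\[
\Big\|\xi_i-\phi_0-\sum_{k=1}^ng_{ik}\phi_k\Big\|+\Big\|\zeta_i-\phi_0-\sum_{k=1}^nh_{ik}\phi_k\Big\|
\lesssim\delta\sqrt L.
\]
Take inner products, using Proposition~\ref{prop:rep} and Lemma~\ref{lem:cov}(c). This gives
$X_{ij}=g_i^\top Qh_j+p_i+p_j'+O(\delta L)$, where
\[
p_i=\|\phi_0\|^2+\sum_{k=1}^ng_{ik}\ip{\phi_k}{\phi_0},\qquad p_j'=\sum_{k=1}^nh_{jk}\ip{\phi_k}{\phi_0}.
\]
By Lemma~\ref{lem:phi}, these are Gaussian variables with mean and variance at most $1$, so they are
$O(\sqrt{\log n})$ w.h.p. This proves Theorem~\ref{thm:gauss}.\qed

\end{document}
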